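\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dH}{\,d\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gap}{\operatorname{gap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The regular simplex minimizes the partition function in convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z=\sum_{i=1}^N e^{\beta X_i}$, where $X$ is a centered Gaussian vector with unit variances. Friedland, Gu\'edon and Souli proved that the regular simplex correlation matrix maximizes the $L_q$-mean of $Z$ for $q<1$ and minimizes it for $q>1$. We prove that it minimizes $\E\phi(Z)$ for every convex function $\phi$. The comparison already holds on every sphere, and hence for rotation-invariant laws in place of the Gaussian. We also prove uniqueness, and a stability estimate of sharp order for every $q\ne1$. The limit $\beta\to\infty$ recovers Mulgund's stochastic domination of Gaussian maxima and the spherical cap inequality of Jin, Li, Tan and Wang.
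\end{abstract}

\section{Introduction}

Let $N\ge2$, and let $\mathcal E_N$ be the set of $N\times N$ correlation matrices. Put $\one=(1,\dots,1)^T$ and
\[
\Delta_N=\frac{NI-\one\one^T}{N-1},\qquad Z_\beta(x)=\sum_{i=1}^Ne^{\beta x_i}.
\]
Throughout, $X\sim\mathcal N(0,C)$ with $C\in\mathcal E_N$, and $S\sim\mathcal N(0,\Delta_N)$. We take $\beta>0$; negative $\beta$ gives nothing new, by symmetry. A \emph{regular simplex} is an $N$-tuple of unit vectors with Gram matrix $\Delta_N$.

\subsection{Known results}

Mulgund \cite{M1} proved that $\Delta_N$ maximizes $\E\max_iX_i$ and $\E e^{\lambda\max_iX_i}$ for $\lambda>0$. This settled the simplex mean width conjecture and the weak simplex conjecture. The equality cases are in \cite{M1,SYXI}, and stability for Gaussian maxima is studied in \cite{Pa}. The comparison has been strengthened in two directions.

\emph{Finite $\beta$.} Friedland, Gu\'edon and Souli \cite[Theorem 1.1]{FGS} proved
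\begin{equation}\label{eq:fgs}
\|Z_\beta(X)\|_q\le\|Z_\beta(S)\|_q\quad(q<1),\qquad
\|Z_\beta(X)\|_q\ge\|Z_\beta(S)\|_q\quad(q>1),
\end{equation}
where $\|Y\|_q=(\E Y^q)^{1/q}$ and $\|Y\|_0=\exp\E\log Y$. The two ranges have different proofs. For $q>1$ they use convexity in $C$, which also gives uniqueness and stability. For $q<1$ they compare Laplace transforms after multiplying $Z_\beta$ by an independent lognormal variable.

\emph{The whole law of the maximum.} Mulgund \cite{M2} proved that $\max_iS_i$ stochastically dominates $\max_iX_i$. Jin, Li, Tan and Wang \cite{JLTW} proved the stronger spherical cap conjecture: $N\le D+1$ equal caps on the unit sphere of $\R^D$ cover the largest area when their centers form a regular simplex.

Thus the whole distribution is controlled at $\beta=\infty$, even on a single sphere. At finite $\beta$, these works cover only special test functions and only Gaussian measure. We remove both restrictions.

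\subsection{New results}

Let $\Sp$ be the unit sphere of $\R^D$, with uniform probability measure $\sigma$. For a configuration $U=(u_1,\dots,u_N)\in\Sp^N$ put
\[
Z_{\beta,U}(x)=\sum_{i=1}^Ne^{\beta\ip{u_i}{x}}.
\]

\begin{theorem}[Convex order on the sphere]\label{thm:A}
Let $D\ge\max(2,N-1)$ and $\beta>0$, and let $U^*\in\Sp^N$ be a regular simplex. For every $U\in\Sp^N$ and every convex $\phi:(0,\infty)\to\R$,
\[
\int_\Sp\phi(Z_{\beta,U})\,d\sigma\ \ge\ \int_\Sp\phi(Z_{\beta,U^*})\,d\sigma .
\]
Let $K_-<K_+$ be the minimum and maximum of $Z_{\beta,U^*}$ on $\Sp$. If $\phi$ is not affine on $(K_-,K_+)$, equality holds only when $U$ is a regular simplex.
\end{theorem}

By conditioning on the radius, the inequality passes to every rotation-invariant law on $\R^D$ under which $Z_{\beta,U}$ is integrable. The Gaussian case reads as follows.

\begin{theorem}[Gaussian convex order]\label{thm:B}
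For every $C\in\mathcal E_N$, every $\beta>0$ and every convex $\phi:(0,\infty)\to\R$,
\[
\E\phi(Z_\beta(X))\ \ge\ \E\phi(Z_\beta(S))\qquad\text{in }(-\infty,\infty].
\]
If the right side is finite and $\phi$ is not affine on $(N,\infty)$, equality holds only for $C=\Delta_N$.
\end{theorem}

The functions $z^q/(q(q-1))$ and $-\log z$ are convex, so both halves of \eqref{eq:fgs} are cases of this one inequality. For $N\ge4$, the condition that $\phi$ is not affine on $(N,\infty)$ is necessary for uniqueness. Indeed, there are then matrices $C\ne\Delta_N$ with $C\one=0$, and for these $Z_\beta(X)\ge N$.

\begin{theorem}[Stability]\label{thm:C}
Put $d(C)=\one^TC\one+\|C-\Delta_N\|_F^2$. Let $\phi\in C^2(0,\infty)$ be convex and not affine on $(N,\infty)$, with $\E\phi(Z_\beta(S))<\infty$. There is $c=c(N,\beta,\phi)>0$ such that
\[
\E\phi(Z_\beta(X))-\E\phi(Z_\beta(S))\ge c\,d(C)\qquad(C\in\mathcal E_N).
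\]
For every real $q\ne1$ there are $c,c'>0$, depending only on $N,\beta,q$, such that
\[
c\,d(C)\le\operatorname{sgn}(q-1)\bigl(\|Z_\beta(X)\|_q-\|Z_\beta(S)\|_q\bigr)\le c'\,d(C).
\]
\end{theorem}

For $\phi(z)=z^q$ with $q>1$, the lower bound is \cite[Theorem 1.3]{FGS}, where the constants are explicit. Ours are not explicit.

\begin{corollary}\label{cor:D}
In the setting of Theorem \ref{thm:A}, let $p_U$ be the density of the mixture $\frac1N\sum_i\mathcal N(\beta u_i,I_D)$.
\begin{enumerate}
\item[(a)] Let $\pi_U(\alpha)$ be the largest power of a level-$\alpha$ test of $\mathcal N(0,I_D)$ against $p_U$. For every $\alpha\in(0,1)$ we have $\pi_U(\alpha)\ge\pi_{U^*}(\alpha)$, with equality only if $U$ is a regular simplex.
\item[(b)] The density $p_U$ majorizes $p_{U^*}$: for every $k>0$, $\int(p_U-k)_+\,dx\ge\int(p_{U^*}-k)_+\,dx$.
\end{enumerate}
\end{corollary}

So the regular simplex, which is the easiest signal set to decode, is the hardest one to detect at every false-alarm level.

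Theorems \ref{thm:A} and \ref{thm:B} also contain the known inequalities for maxima. For each $t\in\R$ and $x\in\R^N$,
\[
\bigl(1-e^{-\beta t}Z_\beta(x)\bigr)_+\longrightarrow 1_{\{\max_ix_i<t\}}\qquad(\beta\to\infty).
\]
Bounded convergence therefore gives the inequalities of \cite{JLTW} and \cite{M2}. We do not use those results in our proofs.

\subsection{Method}

It suffices to treat $\phi(z)=(K-z)_+$. At a minimizing configuration, the first and second variations produce a positive semidefinite matrix $W$. This step follows \cite{M2,JLTW}. From \cite{JLTW} we also take the plan of playing a $2\times2$ block of $W$ against an inequality of Brunn--Minkowski type, and of reading a reflection symmetry from the equality case. Their argument reflects one facet of a polyhedron into the plane of another, whereas our set $\{Z_{\beta,U}<K\}$ has no facets.

The new ingredient is that the unit ball can be written as
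\[
\{x: e^{\beta\ip{u_1}{x}}+e^{\beta\ip{u_2}{x}}<L_0(x)\},
\]
where $L_0$ is log-concave and constant in the direction $u_1-u_2$. This yields a log-concave function of two variables whose Hessian is the block of $W$ plus a positive multiple of the all-ones matrix.

\section{Two analytic lemmas}

We use Pr\'ekopa's theorem \cite{Pr}: integrating a log-concave function over some of its variables gives a log-concave function of the others. We write $\mathcal H$ for $(D-1)$-dimensional Hausdorff measure, and $\nabla$ for the gradient in $x$.

\begin{lemma}[Moving domains]\label{lem:calc}
Let $O\subset\R^D$ be open and convex. Let $F_1,F_2,\psi$ be smooth functions of $(x,t)\in O\times\R^n$, with $F_1,F_2$ convex in $x$. Put
\[
\Omega_t=\{x\in O:F_1<0,\ F_2<0\},\qquad \Sigma^k_t=\{x\in O:F_k=0,\ F_{3-k}<0\}.
\]
Assume that $\Omega_0$ is nonempty with compact closure in $O$, and that $\{F_1(\cdot,0)=F_2(\cdot,0)=0\}$ is $\mathcal H$-null. Then $t\mapsto\int_{\Sigma_t^k}\psi/|\nabla F_k|\dH$ is finite near $0$ and continuous at $0$. Moreover, $t\mapsto\int_{\Omega_t}\psi\,dx$ is differentiable at $0$, with derivative
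\[
\int_{\Omega_0}\partial_t\psi\,dx-\sum_{k=1}^2\int_{\Sigma^k_0}\frac{\psi\,\partial_tF_k}{|\nabla F_k|}\dH .
\]
\end{lemma}

\begin{proof}
Use polar coordinates $x=x_0+r\theta$ about a point $x_0\in\Omega_0$. By convexity, $r\,\partial_rF_k\ge-F_k(x_0,t)$ at every zero of $F_k$. The right side is bounded below by a positive constant for small $t$. Hence, for small $t$, the sets $\Omega_t$ lie in a fixed compact subset of $O$, and their radial functions $r(\theta,t)$ are Lipschitz in $t$, uniformly in $\theta$.

For almost every $\theta$, exactly one $F_k(\cdot,0)$ vanishes at $x_0+r(\theta,0)\theta$. For such $\theta$, the implicit function theorem shows that $r(\theta,\cdot)$ is smooth near $0$, that the boundary point stays in $\Sigma_t^k$, and that $\partial_tr=-\partial_tF_k/\partial_rF_k$. On $\Sigma_t^k$ we have $d\mathcal H/|\nabla F_k|=r^{D-1}d\theta/\partial_rF_k$. Both claims follow by dominated convergence in $\theta$.
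\end{proof}

The next lemma is an infinitesimal equality case of Pr\'ekopa's theorem. Its proof keeps the remainder in the classical transport proof of the one-dimensional Pr\'ekopa--Leindler inequality.

\begin{lemma}\label{lem:eq}
Let $G:\R^D\times(-t_0,t_0)\to[0,\infty)$ be log-concave and Lipschitz, and zero for $|x|\ge R$. Write $G_t=G(\cdot,t)$ and $M(t)=\int G_t\,dx$. Suppose that $\dot G=\partial_tG(\cdot,0)$ exists almost everywhere, that $M(0)>0$, and that $M(t)=M(0)+o(t^2)$. Then there is $\zeta\in\R^D$ such that $\dot G=\ip{\zeta}{\nabla G_0}$ almost everywhere.
\end{lemma}

\begin{proof}
Fix a unit vector $\theta$ and put $f_t(r)=\int_{\ip{x}{\theta}=r}G_t\dH$. This function is continuous, and log-concave in $(r,t)$. For small $t$, let $Q_t:(0,1)\to(-R,R)$ be the quantile function of the density $f_t/M(t)$. It is $C^1$, with $Q_t'=M(t)/f_t(Q_t)$. By unimodality, $f_t\le f_t(Q_t(p))$ on at least one side of $Q_t(p)$. Bounding the mass on that side gives
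\begin{equation}\label{eq:quant}
\min(p,1-p)\,Q_t'(p)\le2R .
\end{equation}
Write $Q_\pm=Q_{\pm t}$ and $\rho=|Q_+'-Q_-'|/(Q_+'+Q_-')$. A change of variables and log-concavity give
\[
M(0)\ge\int_0^1f_0\Bigl(\frac{Q_++Q_-}2\Bigr)\frac{Q_+'+Q_-'}2\,dp
\ge\sqrt{M(t)M(-t)}\int_0^1\frac{Q_+'+Q_-'}{2\sqrt{Q_+'Q_-'}}\,dp .
\]
The last integrand equals $(1-\rho^2)^{-1/2}\ge1+\rho^2/2$. Thus $\int\rho^2=o(t^2)$, and so $\int\rho=o(t)$. Put $P=Q_+-Q_-$. By \eqref{eq:quant},
\[
\int_0^1|P(p)-P(1/2)|\,dp\le\int_0^1\min(p,1-p)\,|P'(p)|\,dp\le4R\int_0^1\rho\,dp=o(t).
\]
Let $b_t$ be the barycenter of $G_t$. The mean of $P$ is $\ip{b_t-b_{-t}}{\theta}$, so
\[
\int_0^1\bigl|(Q_+-\ip{b_t}{\theta})-(Q_--\ip{b_{-t}}{\theta})\bigr|\,dp=o(t).
\]
Consider $\chi_t(y)=M(t)^{-1}\int e^{i\ip{y}{x-b_t}}G_t\,dx$. The last estimate gives $\chi_t(y)-\chi_{-t}(y)=o(t)$ for each $y$ parallel to $\theta$, and hence for each $y\in\R^D$.

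By dominated convergence, $b_t$ and $\chi_t(y)$ are differentiable at $t=0$. The derivative of $\chi_t(y)$ must then vanish. Since $M'(0)=0$, this says
\[
\int e^{i\ip yx}\dot G\,dx=i\ip{y}{\dot b_0}\int e^{i\ip yx}G_0\,dx=-\int e^{i\ip yx}\ip{\dot b_0}{\nabla G_0}\,dx .
\]
Uniqueness of the Fourier transform proves the claim, with $\zeta=-\dot b_0$.
\end{proof}

\section{Conditions at a minimizer}\label{sec:min}

Fix $N,D,\beta$ as in Theorem \ref{thm:A}, and let $B$ be the open unit ball. For $U\in\Sp^N$ write
\[
v_i=\beta u_i,\quad c_{ij}=\ip{u_i}{u_j},\quad z_i(x)=e^{\ip{v_i}{x}},\quad Z=\sum_iz_i,\quad
\Psi_K(U)=\int_\Sp(K-Z)_+\dH .
\]

\begin{lemma}\label{lem:null}
For every $U$, the function $Z$ is not constant on $\Sp$, and every set $\Sp\cap\{Z=K\}$ is $\mathcal H$-null.
\end{lemma}

\begin{proof}
Take a unit vector $n\perp u_1$. The function $\theta\mapsto Z(u_1\cos\theta+n\sin\theta)$ extends to an entire function. At $\theta=i\tau$, the terms with $u_j=u_1$ equal $e^{\beta\cosh\tau}$. The others have modulus $e^{\beta c_{1j}\cosh\tau}$ with $c_{1j}<1$. So this entire function is unbounded, and $Z$ is not constant on $\Sp$. A nonconstant real-analytic function on the connected manifold $\Sp$ has null level sets.
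\end{proof}

The mean $\mu=\int Z\,d\sigma$ does not depend on $U$. By compactness and Lemma \ref{lem:null},
\[
k_-:=\max_U\min_\Sp Z\ <\ \mu\ <\ k_+:=\min_U\max_\Sp Z .
\]
In this section and the next we fix $K\in(k_-,k_+)$. For every $U$, the function $Z$ then takes values on both sides of $K$ on $\Sp$. So the sets
\[
\Omega=B\cap\{Z<K\},\qquad\Sigma=B\cap\{Z=K\},\qquad\Gamma=\Sp\cap\{Z<K\}
\]
are nonempty. The set $\Omega$ is convex, and its boundary is $\Sigma\cup\Gamma$ up to an $\mathcal H$-null set. By convexity, $\nabla Z\ne0$ on $\{Z=K\}$. For all $i,j$ define
\[
a_i=\int_\Omega z_i\,dx>0,\qquad w_{ij}=\int_\Sigma\frac{z_iz_j}{|\nabla Z|}\dH>0 .
\]
The $w_{ij}$ are continuous in $U$, by Lemma \ref{lem:calc} with $F_1=Z-K$ and $F_2=|x|^2-1$. Since $\nabla z_i=z_iv_i$, the divergence theorem on $\Omega$ gives
\begin{equation}\label{eq:div}
a_iv_i=\int_\Gamma z_i\,x\dH+\sum_{j=1}^Nw_{ij}v_j .
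\end{equation}

Theorem \ref{thm:A} needs only the case $\varepsilon=0$ of the next lemma. Positive $\varepsilon$ is used for stability.

\begin{lemma}\label{lem:W}
Suppose that $U$ minimizes $\Psi_K-\frac\varepsilon2|\sum_iv_i|^2$ on $\Sp^N$, and that $0\le\varepsilon<\min_{i\ne j}w_{ij}(U)$. Define a symmetric matrix $W$ by
\[
W_{ij}=w_{ij}-\varepsilon\quad(i\ne j),\qquad W_{ii}=-\sum_{j\ne i}c_{ij}W_{ij}.
\]
Then $\sum_jW_{ij}v_j=0$ for every $i$, and $W\succeq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:null} and dominated convergence, the derivative of $\Psi_K$ along a smooth path in $\Sp^N$ is $-\sum_i\int_\Gamma z_i\ip{x}{\dot v_i}\dH$. Using \eqref{eq:div} and $\ip{v_i}{\dot v_i}=0$, we get
\begin{equation}\label{eq:var}
\frac d{d\tau}\Bigl(\Psi_K-\frac\varepsilon2\Bigl|\sum_iv_i\Bigr|^2\Bigr)=\sum_{i<j}(w_{ij}-\varepsilon)\frac d{d\tau}\ip{v_i}{v_j}.
\end{equation}
Moving $v_i$ alone shows that $\sum_{j\ne i}W_{ij}v_j$ is parallel to $v_i$. By the definition of $W_{ii}$, this gives $\sum_jW_{ij}v_j=0$.

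Suppose the $v_i$ span $\R^D$. Then $1\le\operatorname{rank}W\le N-D\le1$, so $N\ge3$ and $W=\pm\nu\nu^T$ for some vector $\nu$. The sign is $+$ because $W_{12}W_{13}W_{23}>0$.

Otherwise choose a unit vector $n$ orthogonal to all $v_i$. For $\eta\in\R^N$, use the path $u_i(\tau)=u_i\cos(\tau\eta_i)+n\sin(\tau\eta_i)$. Along it,
\[
\frac d{d\tau}\ip{u_i(\tau)}{u_j(\tau)}=\tau\bigl(2\eta_i\eta_j-c_{ij}(\eta_i^2+\eta_j^2)\bigr)+O(\tau^3).
\]
By continuity of the $w_{ij}$, the derivative \eqref{eq:var} equals $\beta^2\tau\,\eta^TW\eta+o(\tau)$. Minimality gives $\eta^TW\eta\ge0$.
\end{proof}

\section{An inequality for each pair of vectors}

Let $U$ be any configuration with $u_1\ne u_2$. Since $|v_1|=|v_2|$, we can write
\[
v_1=m+he,\qquad v_2=m-he,\qquad |e|=1,\quad m\perp e,\quad h>0 .
\]
Write $x=y+se$ with $y\perp e$. Put $\delta_k=\ip{v_k}{e}/h$, so that $\delta_1=1$ and $\delta_2=-1$. The function
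\[
\omega(x)=\frac{h(z_1-z_2)}s=2h\,e^{\ip my}\,\frac{\sinh(hs)}s
\]
extends to a positive continuous function on $\R^D$. For $i,j\in\{1,2\}$ put
\[
\gamma_{ij}=\int_\Gamma\frac{z_iz_j}{\omega}\dH>0 .
\]
Finally, define
\begin{equation}\label{eq:H}
H=(w_{12}+\gamma_{12})\begin{pmatrix}1&1\\1&1\end{pmatrix}
+\begin{pmatrix}-\sum_{k\ge3}w_{1k}\delta_k&0\\0&\sum_{k\ge3}w_{2k}\delta_k\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:pair}
Let $\xi\in\R^2$ be a unit vector with $a_1\xi_1+a_2\xi_2=0$. Then $\xi^TH\xi\le0$. If $\xi^TH\xi=0$ and $\xi_1+\xi_2=0$, then $c_{1k}=c_{2k}$ for all $k\ge3$.
\end{proposition}

\begin{proof}
\emph{Step 1: a description of the ball.} For $\tau>-\pi^2/(4h^2)$ put
\[
\Lambda(\tau)=\prod_{n\ge1}\Bigl(1+\frac{4h^2\tau}{(2n-1)^2\pi^2}\Bigr),
\]
and put $\Lambda(\tau)=0$ for all other real $\tau$. By the product formula for $\cosh$, we have $\Lambda(s^2)=\cosh(hs)$. The product also shows that $\Lambda$ is log-concave, nondecreasing and locally Lipschitz. Where $\Lambda>0$, it is smooth and $\Lambda'>0$. Define
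\[
L_0(x)=2e^{\ip my}\Lambda(1-|y|^2).
\]
Since $1-|y|^2$ is concave, $L_0$ is log-concave. It does not depend on $s$. With $T=z_1+z_2$,
\[
L_0-T=2e^{\ip my}\bigl(\Lambda(1-|y|^2)-\Lambda(s^2)\bigr).
\]
Consequently
\begin{equation}\label{eq:ball}
\{T<L_0\}=B,\qquad \nabla(L_0-T)=-4e^{\ip my}\Lambda'(s^2)\,x=-\omega(x)\,x\quad\text{on }\Sp .
\end{equation}

\emph{Step 2: a log-concave function of two variables.} Let $Y=\sum_{k\ge3}z_k$. The function $L=\min\{(K-Y)_+,L_0\}$ is log-concave. For $t\in\R^2$ put
\[
T_t=e^{t_1}z_1+e^{t_2}z_2,\qquad G(x,t)=(L(x)-T_t(x))_+,\qquad M(t)=\int_{\R^D}G(x,t)\,dx .
\]
On $\{L>0\}\times\R^2$, each function $e^{t_i}z_i/L$ is log-convex in $(x,t)$, so $1-T_t/L$ is concave. Hence $G=L\cdot(1-T_t/L)_+$ is log-concave in $(x,t)$.

If $G(x,t)>0$, then $|y|^2<1+\pi^2/(4h^2)$ and $e^{t_1+hs}+e^{t_2-hs}<2\Lambda(1)$. Thus, for $t$ in a bounded set, $G$ has bounded support and is Lipschitz. By Pr\'ekopa's theorem, $M$ is log-concave. By \eqref{eq:ball},
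\begin{equation}\label{eq:G0}
G_0:=G(\cdot,0)=\bigl(\min\{K-Z,\,L_0-T\}\bigr)_+,\qquad\{G_0>0\}=\Omega .
\end{equation}
In particular $M(0)>0$.

\emph{Step 3: the Hessian of $M$ at $0$ is $H$.} For small $t$, the set $\{T_t=L\}$ is the boundary of the nonempty convex set $\Omega_t=\{T_t<L\}$, so it is Lebesgue-null. Therefore $M$ is differentiable near $0$, with
\[
\partial_iM(t)=-\int_{\Omega_t}e^{t_i}z_i\,dx,\qquad \partial_iM(0)=-a_i .
\]
Apply Lemma \ref{lem:calc} with $O=\{L_0>0\}\supset\overline B$, $F_1=T_t+Y-K$ and $F_2=T_t/L_0-1$. The null-set hypothesis is Lemma \ref{lem:null}, and the two boundary pieces at $t=0$ are $\Sigma$ and $\Gamma$. By \eqref{eq:ball}, $\partial_{t_j}F_2/|\nabla F_2|=z_j/\omega$ on $\Gamma$. Hence $M$ is twice differentiable at $0$, with
\[
\partial_{12}M(0)=w_{12}+\gamma_{12},\qquad \partial_{ii}M(0)=w_{ii}+\gamma_{ii}-a_i .
\]
The definition of $\omega$ gives $h^{-1}\int_\Gamma z_is\dH=\gamma_{i1}-\gamma_{i2}$ for $i=1,2$. So the scalar product of \eqref{eq:div} with $e/h$ reads
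\[
a_i\delta_i=\gamma_{i1}-\gamma_{i2}+w_{i1}-w_{i2}+\sum_{k\ge3}w_{ik}\delta_k\qquad(i=1,2).
\]
Substituting these values of $a_1$ and $a_2$ shows that the Hessian is the matrix \eqref{eq:H}.

By the choice of $\xi$, we obtain
\begin{equation}\label{eq:taylorM}
M(\tau\xi)=M(0)+\tfrac12\tau^2\,\xi^TH\xi+o(\tau^2).
\end{equation}
Since $M(\tau\xi)M(-\tau\xi)\le M(0)^2$, it follows that $\xi^TH\xi\le0$.

\emph{Step 4: equality.} Suppose $\xi^TH\xi=0$ and $\xi_1+\xi_2=0$. By \eqref{eq:taylorM}, Lemma \ref{lem:eq} applies to $(x,\tau)\mapsto G(x,(\tau,-\tau))$. It gives $\zeta\in\R^D$ with
\begin{equation}\label{eq:transl}
\ip{\zeta}{\nabla G_0}=-(z_1-z_2)\quad\text{almost everywhere in }\Omega .
\end{equation}
By \eqref{eq:G0}, $G_0=L_0-T$ in the part of $\Omega$ near any point of $\Gamma$. Since $L_0$ does not depend on $s$, we also have $\ip{e/h}{\nabla(L_0-T)}=-(z_1-z_2)$. Subtract this from \eqref{eq:transl} and pass to the boundary by continuity. By \eqref{eq:ball}, we get $\ip{\zeta-e/h}{x}=0$ for all $x\in\Gamma$. As $\Gamma$ is a nonempty open subset of the sphere, $\zeta=e/h$.

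In the part of $\Omega$ near any point of $\Sigma$, we have $G_0=K-T-Y$. There \eqref{eq:transl} becomes $\partial_sY=0$. Differentiating once more gives $\sum_{k\ge3}\ip{v_k}{e}^2z_k=0$ on a nonempty open set. Thus $v_k\perp e$, that is, $c_{1k}=c_{2k}$, for all $k\ge3$.
\end{proof}

Now let $U$ and $W$ be as in Lemma \ref{lem:W}, still with $u_1\ne u_2$. Put $\kappa=\sum_{k\ge3}\delta_k=\ip{\sum_kv_k}{e}/h$. The relations $\sum_jW_{ij}\delta_j=0$ for $i=1,2$ give
\[
W_{11}=w_{12}-\varepsilon-\sum_{k\ge3}w_{1k}\delta_k+\varepsilon\kappa,\qquad
W_{22}=w_{12}-\varepsilon+\sum_{k\ge3}w_{2k}\delta_k-\varepsilon\kappa .
\]
Extend the vector $\xi$ of Proposition \ref{prop:pair} by zeros to $\R^N$. Comparing with \eqref{eq:H}, we find
\begin{equation}\label{eq:key}
0\ \ge\ \xi^TH\xi=\xi^TW\xi+(\gamma_{12}+\varepsilon)(\xi_1+\xi_2)^2-\varepsilon\kappa(\xi_1^2-\xi_2^2).
\end{equation}

\begin{proposition}\label{prop:min}
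For $K\in(k_-,k_+)$, the minimizers of $\Psi_K$ on $\Sp^N$ are exactly the regular simplices.
\end{proposition}

\begin{proof}
A minimizer $U$ exists by compactness. Let $W$ be given by Lemma \ref{lem:W} with $\varepsilon=0$. If $u_1\ne u_2$, the two remaining terms on the right of \eqref{eq:key} are nonnegative, so both vanish. Hence $\xi^TH\xi=0$ and $\xi_1+\xi_2=0$, and the equality case of Proposition \ref{prop:pair} applies. The same holds for any pair of indices, so
\begin{equation}\label{eq:sym}
u_i\ne u_j\quad\Longrightarrow\quad c_{ik}=c_{jk}\ \text{ for all }k\notin\{i,j\}.
\end{equation}
The $u_i$ are not all equal, since otherwise $W_{11}=-\sum_{j\ne1}w_{1j}<0$. If $u_i=u_k$ with $i\ne k$, choose $u_j\ne u_i$. Then \eqref{eq:sym} gives $c_{jk}=1$, a contradiction. So the $u_i$ are distinct, and by \eqref{eq:sym} all off-diagonal $c_{ij}$ have a common value $c<1$.

The relation $\sum_jW_{1j}v_j=0$ is nontrivial, so the Gram matrix $(1-c)I+c\one\one^T$ is singular. Thus $c=-1/(N-1)$. Finally, any two regular simplices differ by an orthogonal map, so all of them are minimizers.
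\end{proof}

\section{Convex order}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put
\[
\gap_{\beta,K}(U)=\int_\Sp(K-Z_{\beta,U})_+\,d\sigma-\int_\Sp(K-Z_{\beta,U^*})_+\,d\sigma .
\]
This is continuous in $(\beta,K,U)$. By Proposition \ref{prop:min} and continuity, it is nonnegative for $K\in[k_-,k_+]$.

Some configuration has $Z\ge k_-$ on $\Sp$. Comparing $U^*$ with it at $K=k_-$ gives $Z_{\beta,U^*}\ge k_-$ on $\Sp$. Likewise some configuration has $Z\le k_+$ on $\Sp$. Since
\[
\int(K-Z)_+\,d\sigma=K-\mu+\int(Z-K)_+\,d\sigma,
\]
comparison at $K=k_+$ gives $Z_{\beta,U^*}\le k_+$ on $\Sp$. By the definition of $k_\pm$, it follows that $K_\pm=k_\pm$.

For $K\notin(k_-,k_+)$ we therefore have $\int(K-Z_{\beta,U^*})_+\,d\sigma=(K-\mu)_+$. By Jensen's inequality, this is a lower bound for every configuration. So $\gap_{\beta,K}(U)\ge0$ for all $K$. The inequality is strict if $K\in(K_-,K_+)$ and $U$ is not a regular simplex.

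Let $\phi''(dK)$ be the second derivative of $\phi$, a nonnegative measure. On any interval $[a,b]\subset(0,\infty)$, the function $\phi(z)-\int_{(a,b)}(K-z)_+\,\phi''(dK)$ is affine. Choose $(a,b)$ to contain the ranges of $Z_{\beta,U}$ and $Z_{\beta,U^*}$ on $\Sp$. These two functions have the same mean, so
\begin{equation}\label{eq:rep}
\int_\Sp\phi(Z_{\beta,U})\,d\sigma-\int_\Sp\phi(Z_{\beta,U^*})\,d\sigma=\int_0^\infty\gap_{\beta,K}(U)\,\phi''(dK).
\end{equation}
Both assertions follow, since $\phi$ fails to be affine on $(K_-,K_+)$ exactly when $\phi''$ gives this interval positive mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $D=N$, and write $C$ as the Gram matrix of some $U\in\Sp^N$. A standard Gaussian vector in $\R^N$ has the form $R\Theta$, where $\Theta$ has law $\sigma$ and is independent of the length $R$. So $Z_\beta(X)$ has the law of $Z_{\beta R,U}(\Theta)$.

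The function $\phi$ has an affine minorant, so the expectations exist in $(-\infty,\infty]$. By \eqref{eq:rep},
\begin{equation}\label{eq:gauss}
\E\phi(Z_\beta(X))=\E\phi(Z_\beta(S))+\E\int_0^\infty\gap_{\beta R,K}(U)\,\phi''(dK).
\end{equation}
This proves the inequality.

Since $\sum_iu_i^*=0$, we have $Z_{\beta R,U^*}\ge N$, with equality at a unit vector orthogonal to all $u_i^*$. Thus, at the parameter $\beta R$, we have $K_-=N$ and $K_+\ge e^{\beta R}$. If $\phi$ is not affine on $(N,\infty)$, then $\phi''$ gives positive mass to $(N,e^{\beta R})$ with positive probability. The last term of \eqref{eq:gauss} is then positive unless $C=\Delta_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(a) Put $k_0=e^{-\beta^2/2}$. Under $\mathcal N(0,I_D)$, the likelihood ratio $\ell_U$ has the law of $k_0Z_\beta(X)/N$, where $C$ is the Gram matrix of $U$. By the Neyman--Pearson lemma,
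\[
\pi_U(\alpha)=\min_{k\ge0}J_U(k),\qquad J_U(k)=k\alpha+\E(\ell_U-k)_+ .
\]
Theorem \ref{thm:B} gives $J_U\ge J_{U^*}$. If $U$ is not a regular simplex, this is strict for $k>k_0$. Since $\ell_{U^*}>k_0$ almost surely, the right derivative of $J_{U^*}$ at every $k\le k_0$ is $\alpha-1<0$. So no such $k$ minimizes $J_{U^*}$. Hence, if $U$ is not a regular simplex, $J_U(k)>\pi_{U^*}(\alpha)$ for every $k\ge0$.

(b) For $r>0$ and $\theta\in\Sp$,
\[
p_U(r\theta)=N^{-1}(2\pi)^{-D/2}e^{-(r^2+\beta^2)/2}Z_{\beta r,U}(\theta).
\]
Apply Theorem \ref{thm:A} at each radius and integrate.
\end{proof}

\section{Stability}

We first control the centroid, using the positive term $\gamma_{12}$ in \eqref{eq:key}.

\begin{lemma}\label{lem:centroid}
In the setting of Theorem \ref{thm:A}, let $K\in(K_-,K_+)$. There is $\varepsilon>0$ such that $\Psi_K(U)-\Psi_K(U^*)\ge\frac\varepsilon2|\sum_iv_i|^2$ for all $U\in\Sp^N$.
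\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $U^\varepsilon$ minimize $\Psi_K-\frac\varepsilon2|\sum_iv_i|^2$. Along some sequence $\varepsilon\to0$, these configurations converge to a minimizer of $\Psi_K$, which is a regular simplex. We work far along this sequence, with implied constants independent of $\varepsilon$.

The $w_{ij}$ are then bounded above and below by positive constants. So Lemma \ref{lem:W} applies and $W$ is bounded. For every pair of indices, $h$ is bounded below. So is $\gamma_{12}$, because its integrand is bounded below and $\Gamma$ contains a fixed open subset of $\Sp$.

Put $b=|\sum_iv_i|$, evaluated at $U^\varepsilon$. Since $|\kappa|\le b/h$, inequality \eqref{eq:key} gives
\[
\xi^TW\xi+\gamma_{12}(\xi_1+\xi_2)^2\le\frac{\sqrt2\,\varepsilon b}{h}\,|\xi_1+\xi_2| .
\]
As $W\succeq0$, we get first $\xi_1+\xi_2=O(\varepsilon b)$ and then
\[
|W\xi|^2\le\|W\|\,\xi^TW\xi=O(\varepsilon^2b^2).
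\]
Up to sign, the unit vector $\xi$ equals $2^{-1/2}(1,-1,0,\dots,0)+O(\varepsilon b)$. Hence the first two columns of $W$ differ by $O(\varepsilon b)$. The same holds for any two columns. Therefore
\[
0=\sum_jW_{1j}v_j=W_{12}\sum_jv_j+O(\varepsilon b).
\]
Since $W_{12}$ is bounded below, $b=O(\varepsilon b)$. So $b=0$ for some $\varepsilon>0$. For this $\varepsilon$, the minimum of the perturbed functional is $\Psi_K(U^\varepsilon)\ge\Psi_K(U^*)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $\mathcal D(C)=\E\phi(Z_\beta(X))-\E\phi(Z_\beta(S))$. Choose a nonzero $\psi\in C_c^\infty(N,\infty)$ with $0\le\psi\le\phi''$. By \eqref{eq:gauss}, replacing $\phi(z)$ by $\int(K-z)_+\psi(K)\,dK$ does not increase $\mathcal D$. For the lower bound we make this replacement. Then $g=\phi\circ Z_\beta$ is smooth on $\R^N$, and $g$ and all its derivatives are bounded.

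\emph{The centroid term.} Take $D=N$. Let $\lambda(\beta,K)$ be the infimum of $\gap_{\beta,K}(U)/|\sum_iu_i|^2$ over all $U$ with $\sum_iu_i\ne0$. This function is nonnegative and upper semicontinuous. By Lemma \ref{lem:centroid}, it is positive for $N<K<e^\beta$. Since $|\sum_iu_i|^2=\one^TC\one$, formula \eqref{eq:gauss} gives
\begin{equation}\label{eq:cent}
\mathcal D(C)\ge c_1\one^TC\one,\qquad c_1=\E\int\lambda(\beta R,K)\,\psi(K)\,dK>0 .
\end{equation}

\emph{The shape term.} Put $A=C-\Delta_N$. This matrix is symmetric with zero diagonal, and $A\one=C\one$. Since $0\preceq C\preceq NI$,
\begin{equation}\label{eq:A1}
|A\one|^2\le N\,\one^TC\one,\qquad(\one^TA\one)^2\le N^2\,\one^TC\one .
\end{equation}
For $N\le3$, the map $A\mapsto A\one$ is injective on symmetric matrices with zero diagonal, so \eqref{eq:cent} and \eqref{eq:A1} suffice. Assume $N\ge4$.

Let $\mathcal L_A=\sum_{i<j}A_{ij}\partial_i\partial_j$ and $X_t\sim\mathcal N(0,\Delta_N+tA)$. The Gaussian interpolation formula says that
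\[
\frac{d^r}{dt^r}\E g(X_t)=\E(\mathcal L_A^rg)(X_t)\qquad(0\le t\le1)
\]
whenever $g$ is smooth and it and its derivatives grow at most exponentially; see \cite[Proposition 2.2]{FGS}. By Taylor's formula and exchangeability of $S$,
\begin{equation}\label{eq:taylor}
\mathcal D(C)=\tfrac12\,\E[\partial_1\partial_2g(S)]\;\one^TC\one+\tfrac12\mathcal Q(A)+O(\|A\|_F^3),\qquad\mathcal Q(A)=\E(\mathcal L_A^2g)(S).
\end{equation}
For $i<j$ and $k<l$, the number $\E\,\partial_i\partial_j\partial_k\partial_lg(S)$ depends only on $|\{i,j\}\cap\{k,l\}|$. Hence there are constants $q_0,q_1,q_2$ such that
\[
\mathcal Q(A)=q_0\|A\|_F^2+q_1|A\one|^2+q_2(\one^TA\one)^2
\]
for all symmetric $A$ with zero diagonal.

To find the sign of $q_0$, take the matrix $A_0$ with $\mathcal L_{A_0}=(\partial_1-\partial_2)(\partial_3-\partial_4)$. It satisfies $A_0\one=0$. Gaussian integration by parts gives
\[
\E\,(\partial_i-\partial_j)F(S)=\frac{N-1}N\,\E[(S_i-S_j)F(S)].
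\]
Applying this twice, we obtain
\[
q_0\|A_0\|_F^2=\Bigl(\frac{N-1}N\Bigr)^2\beta^2\,
\E\Bigl[\psi(Z_\beta(S))\,(S_1-S_2)(e^{\beta S_1}-e^{\beta S_2})\,(S_3-S_4)(e^{\beta S_3}-e^{\beta S_4})\Bigr].
\]
The product of the last four factors is almost surely positive, and the law of $Z_\beta(S)$ has support $[N,\infty)$. Thus $q_0>0$.

By \eqref{eq:A1} and \eqref{eq:taylor}, there is $c_2>0$ such that, for small $\|A\|_F$,
\[
\mathcal D(C)\ge\tfrac14q_0\|A\|_F^2-c_2\one^TC\one .
\]
Together with \eqref{eq:cent}, this gives $(1+c_2/c_1)\mathcal D(C)\ge\frac14q_0\|A\|_F^2$. So $\mathcal D(C)\ge c\,d(C)$ in a neighborhood of $\Delta_N$. Outside that neighborhood, $\mathcal D$ is continuous, and positive by Theorem \ref{thm:B}. Compactness of $\mathcal E_N$ proves the first assertion.

\emph{The $L_q$-means.} Take $\phi(z)=z^q/(q(q-1))$, or $\phi(z)=-\log z$ if $q=0$. The first assertion gives $\mathcal D(C)\ge c\,d(C)$. The function $\phi\circ Z_\beta$ and all its derivatives grow at most exponentially. So \eqref{eq:taylor} holds for this $\phi$ and every $N\ge2$, and it gives $\mathcal D(C)\le c'\,d(C)$. Finally,
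\[
\mathcal D(C)=\phi(\|Z_\beta(X)\|_q)-\phi(\|Z_\beta(S)\|_q),
\]
and $\|Z_\beta(X)\|_q$ stays in a compact subset of $(0,\infty)$ as $C$ varies. Since $\phi'$ never vanishes and has the sign of $q-1$, the mean value theorem completes the proof.
\end{proof}

\end{document}
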